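\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Result}{Main Result}
\newtheorem{Prop}{Main Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VS}{\mathcal{VS}}
\newcommand{\dist}{\operatorname{dist}}

\title{Necessary and sufficient conditions for long time convergence in Hamilton-Jacobi equations decreasing in the unknown function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded viscosity solutions of
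\[
w_t+H(x,w,w_x)=0
\]
on a closed manifold of any dimension, with $H$ Tonelli in the momentum and strictly decreasing in the unknown. We prove that all of them converge if and only if two barriers built from the implicit action function coincide. These barriers are the optimal bounds for the lower and upper limits, and generic initial data attain both. Convergence of the solutions together with their coincidence sets is equivalent to the Ma\~n\'e set consisting of stable equilibria. For reversible Hamiltonians with a Morse or analytic potential, we find the exact value of the discount factor at which convergence is lost.

\medskip
\noindent\textbf{Keywords.} Hamilton-Jacobi equations, contact Hamiltonian systems, weak KAM theory, long time behavior, \L ojasiewicz inequality
\end{abstract}

\section{Introduction}
\subsection{Main results}

On a closed manifold, bounded viscosity solutions of an evolutionary Hamilton-Jacobi equation of Tonelli type converge as $t\to+\infty$ if the Hamiltonian is independent of the unknown function \cite{F}, or increasing in it \cite{SWY}. If it is decreasing, they may oscillate forever. Our purpose is to determine when this happens.

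Let $M$ be a closed connected Riemannian manifold. Throughout, $H=H(x,u,p)$ is a $C^3$ function on $T^*M\times\R$ satisfying the hypotheses of Wang, Wang and Yan \cite{WWY3}:
\begin{itemize}
\item[\textbf{(H1)}] $H_{pp}$ is positive definite;
\item[\textbf{(H2)}] $H(x,u,\cdot)$ is superlinear for each $(x,u)$;
\item[\textbf{(H3)}] $-C_0\le H_u<0$ for some constant $C_0$;
\item[\textbf{(A)}] the Ma\~n\'e critical value of $H(\cdot,a,\cdot)$ is zero for some $a\in\R$.
\end{itemize}
We write $\VS$ for the set of viscosity solutions of
\begin{equation}\label{hjd}\tag{HJ$_D$}
H(x,u,Du)=0,
\end{equation}
and $T_t\varphi=w(\cdot,t)$ for the viscosity solution of
\begin{equation}\tag{HJ$_C$}
w_t+H(x,w,w_x)=0,\qquad w(\cdot,0)=\varphi\in C(M,\R).
\end{equation}
Equation \eqref{hjd} has a unique forward weak KAM solution $u_+$ \cite{WWY2}. By \cite[Main Result 2(1)]{WWY3}, $w$ is bounded exactly when $\varphi$ belongs to
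\[
\B:=\{\varphi\in C(M,\R):\ \min(\varphi-u_+)=0\}.
\]
For $\varphi\in\B$ let $\I_\varphi:=\{\varphi=u_+\}$ be its \emph{coincidence set}. For a non-empty compact set $I\subset M$, the set $\B_I:=\{\varphi\in\B:\I_\varphi=I\}$ is a non-empty $G_\delta$ subset of $C(M,\R)$, hence a Baire space.

Let $h_{y,a}(x,t)$ be the implicit action function (Subsection 2.2), and put $P_t(y,x):=h_{y,u_+(y)}(x,t)$. We introduce two barriers,
\[
\check P_I(x):=\liminf_{t\to+\infty,\ d(y,I)\to0}P_t(y,x),\qquad
\hat P_I(x):=\limsup_{t\to+\infty}\ \min_{y\in I}P_t(y,x),
\]
and write $\check P_y$, $\hat P_y$ when $I=\{y\}$. The source point may move in the first barrier, but not in the second. Convergence of solutions always means uniform convergence on $M$.

\begin{Result}[\bf Criterion for convergence]\label{R1}
Assume (H1)--(H3) and (A).
\begin{itemize}
\item[(1)] {\bf Optimal bounds.} Every $\varphi\in\B_I$ satisfies
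\[
\check P_I\le\liminf_{t\to+\infty}T_t\varphi\le\limsup_{t\to+\infty}T_t\varphi\le\hat P_I .
\]
For a residual set of $\varphi\in\B_I$, the first and last inequalities are equalities on all of $M$. So either $\check P_I=\hat P_I$ and all data in $\B_I$ converge to this function, or the convergent data are meagre in $\B_I$.
\item[(2)] {\bf Necessary and sufficient condition.} All bounded solutions converge if and only if
\begin{equation}\label{crit}
\check P_y=\hat P_y\quad\text{for every }y\in M.
\end{equation}
In that case $T_t\varphi\to\min_{y\in\I_\varphi}\check P_y$ for all $\varphi\in\B$, and for $v,v'\in\VS$ one has $v'\le v$ if and only if $\I_v\subset\I_{v'}$.
\item[(3)] {\bf Comparison.} For $\varphi,\psi\in\B$, write $\psi\preceq\varphi$ if, for each $\eps>0$, the inequality $\psi-u_+\le(1+\eps)(\varphi-u_+)$ holds on some neighborhood of $\I_\varphi$. Whether or not \eqref{crit} holds,
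\[
\psi\preceq\varphi\quad\Longrightarrow\quad\limsup_{t\to+\infty}\ \max_M\,(T_t\psi-T_t\varphi)\le0 .
\]
In particular, for $v,v'\in\VS$, we have $v'\le v$ if and only if $v'\preceq v$; and $T_t\varphi\to v$ whenever $v\preceq\varphi\preceq v$.
\end{itemize}
\end{Result}

\begin{remark}
Main Result 2(2) of \cite{WWY3} lists sufficient conditions for convergence. Items (1) and (2) above replace them by an exact condition. Item (3) weakens the hypothesis $v'\le v$ near $\I_v$, used in the comparison theorem \cite[Main Result 1(6)]{WWY3}, to an asymptotic one.

Items (2-2) and (2-3) of Main Result 2 in the arXiv version of \cite{WWY3} cannot hold as stated, and we do not use them. Indeed, for $H=\frac12p^2+p-u$ on $\R/\mathbb Z$ we have $\VS=\{0\}$, while $\frac12\dist(x-t,\mathbb Z)^2$ is a bounded solution. Such periodic solutions were found in \cite{WYZ1}.
\end{remark}

We next relate convergence to the dynamics. Let $L$ be the Lagrangian of $H$. A locally Lipschitz curve $\sigma$ is \emph{calibrated} if $\frac{d}{ds}u_+(\sigma)=L(\sigma,u_+(\sigma),\dot\sigma)$ a.e. The projected \emph{Ma\~n\'e set} $\N$ is the union of the calibrated curves defined on $\R$. A point $e$ is an \emph{equilibrium} if the constant curve at $e$ is calibrated. Then $P_t(e,\cdot)$ decreases to a function $v_e=\hat P_e\in\VS$. A compact set $I$ is \emph{stable} if, for each neighborhood $O$ of $I$, all calibrated curves starting close enough to $I$ remain in $O$. A stable point is necessarily an equilibrium.

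\begin{Result}[\bf Stable equilibria]\label{R2}
Assume (H1)--(H3) and (A).
\begin{itemize}
\item[(1)] {\bf Equivalence.} The following are equivalent:
\begin{itemize}
\item[(a)] every point of $\N$ is stable;
\item[(b)] for each $\varphi\in\B$, $T_t\varphi$ converges to some $v\in\VS$, and $\I_{T_t\varphi}\to\I_v$ in the Hausdorff distance.
\end{itemize}
Both hold if $\N$ is totally disconnected.
\item[(2)] {\bf Structure of $\VS$.} Under (a), the map $I\mapsto\min_{e\in I}v_e$ is a bijection from the non-empty compact subsets of $\N$ onto $\VS$. The limit of $T_t\varphi$ corresponds to the set $I$ of limits of the calibrated curves starting in $\I_\varphi$.
\end{itemize}
\end{Result}

No hyperbolicity is assumed here. For instance, if $\N$ is one point, however degenerate, then \eqref{hjd} has exactly one solution and it attracts all of $\B$. On the other hand, \eqref{crit} itself cannot be expressed through the calibrated curves alone. Example \ref{ex1} gives two Hamiltonians with the same $u_+$ and the same calibrated curves, only one of which satisfies \eqref{crit}.

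The last result makes \eqref{crit} explicit under two further conditions.
\begin{itemize}
\item[\textbf{(R1)}] $H_p(x,u,0)=0$, and $H_u\le-\delta$ for some $\delta>0$.
\item[\textbf{(R2)}] The \emph{potential} $g$, defined by $H(x,g(x),0)=0$, has a finite set $\mathcal C$ of critical values, and $\dist(g,\mathcal C)^\theta\le C\,|Dg|$ on $M$ for some $C>0$ and $\theta\in[\frac12,1)$.
\end{itemize}
The first part of (R1) holds if $H$ is even in $p$. Condition (R2) is the \L ojasiewicz inequality, valid when $g$ is Morse, Morse-Bott or real analytic \cite{Lo}. Consider the family
\begin{equation}\label{hjl}\tag{HJ$_\lambda$}
w_t+H(x,\lambda w,w_x)=0,\qquad\lambda>0 .
\end{equation}
Each member satisfies (A), with $a=\max g/\lambda$. Let $u_+^\lambda$ be its forward weak KAM solution. For a critical point $e$ of $g$ put $\Lambda(e):=\inf\{\lambda>0:\lambda u^\lambda_+(e)=g(e)\}$, and let
\[
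\lambda_*:=\inf\{\Lambda(e):\ e\text{ is a critical point of $g$ but not a local maximum}\}.
\]

\begin{Result}[\bf Sharp threshold]\label{R3}
Assume (H1)--(H3), (R1) and (R2). Then $0<\lambda_*\le+\infty$, and $\lambda_*$ is finite unless $g$ is constant.
\begin{itemize}
\item[(1)] If $\lambda<\lambda_*$, all bounded solutions of \eqref{hjl} converge.
\item[(2)] If $\lambda>\lambda_*$, there is a critical point $e$ of $g$ such that a residual set of data in $\B_{\{e\}}$ give bounded solutions of \eqref{hjl} that do not converge.
\item[(3)] At $\lambda=\lambda_*$ either behavior can occur, depending on $H$.
\end{itemize}
\end{Result}

\begin{example}\label{mech}
For $w_t+\frac12|w_x|^2+V(x)=\lambda w$ we have $g=V$. Integrating the inequality $\frac d{ds}u^\lambda_+(\gm)\le\frac12|\dot\gm|^2-V+\lambda u^\lambda_+$, which is an equality on calibrated curves, and rescaling time, we find
\[
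\lambda u_+^\lambda(e)=\sup_\xi\int_0^\infty e^{-\tau}\Big(V(\xi)-\frac{\lambda^2}2|\xi'|^2\Big)d\tau,\qquad
\Lambda(e)^2=\sup_\xi\frac{2\int_0^\infty e^{-\tau}\big(V(\xi)-V(e)\big)d\tau}{\int_0^\infty e^{-\tau}|\xi'|^2d\tau}.
\]
Here $\xi$ runs over the non-constant Lipschitz curves starting at $e$. Recall the sharp Hardy inequality $\int_0^\infty e^{-\tau}r^2\le4\int_0^\infty e^{-\tau}r'^2$ for $r(0)=0$. Combined with $2(1-\cos r)\le r^2$ and with test curves of small amplitude, it gives $\lambda_*=2\min_i\sqrt{a_i}$ for $V=\sum_ia_i\cos x_i$ on the flat torus, where $a_i>0$.
\end{example}

The closest earlier results are due to Wang, Yan and Zhao. They constructed time-periodic solutions on the circle in the absence of equilibria \cite{WYZ1}, and on tori for $H=H(u,p)$ \cite{WYZ2}. For the equation of Example \ref{mech} on the circle, with $V$ Morse, they obtained periodic solutions of every period and chaos when $\lambda>2\sqrt{\max V''}$ \cite{WYZ3}. Hardy's inequality gives $\lambda_*\le2\sqrt{\max V''}$. The gap can be arbitrarily large, since subtracting from $\cos x$ a $C^1$-small bump away from $0$ and $\pi$ leaves $\lambda_*=2$. For the stationary problem, Davini and Wang \cite{DW} proved uniqueness in a one-dimensional model whose Mather set is a hyperbolic fixed point. Ni and Wang \cite{NW} represented maximal solutions by $\liminf_tP_t(y,\cdot)$, in our sign convention. Stability criteria for a given stationary solution, without monotonicity, are in \cite{RWY,NY}.

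Two questions are not settled here. When $\check P_I\ne\hat P_I$, we do not describe the meagre set of convergent data beyond Main Result \ref{R1}(3). We also have no explicit form of \eqref{crit}, comparable to Main Result \ref{R3}, for generic non-reversible Hamiltonians.

\subsection{Strategy of the proofs}

A \emph{trajectory} is a pair $(\gm,U)$ with $\gm$ locally Lipschitz and $\dot U=L(\gm,U,\dot\gm)$. Its \emph{excess} is $f:=U-u_+(\gm)$. An \emph{upper characteristic} is a trajectory with $f\ge0$ that comes from an orbit of the contact Hamiltonian flow. A \emph{ray} is an upper characteristic defined on $(-\infty,0]$.

The excess grows exponentially. Minimizers for large times must therefore start near $\I_\varphi$, as was observed on the circle in \cite{WYZ1}. Main Result \ref{R1} rests on the fact that a small change of $\varphi$ can switch these nearby starting points on or off at any late time. Criteria phrased through a barrier have a precedent in the time-periodic theory \cite{FM,Be}.

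The other two results compare rays with the solutions $v_e$. They reduce to the following statements.

\begin{Prop}[\bf Fast rays]\label{P1}
Let $e$ be an equilibrium, let $(\gm,U)$ be a ray, and put $\rho(s):=\int_s^0L_u(\gm,U,\dot\gm)\,d\tau$. If $e^{\rho(s)}d(\gm(s),e)^2\to0$ as $s\to-\infty$, then $v_e(\gm(0))\le U(0)$.
\end{Prop}

\begin{Prop}[\bf Leaving a stable point]\label{P2}
Let $e$ be stable. Let $(\gm_n,U_n)$ be upper characteristics on $[-t_n,0]$ with $t_n\to+\infty$, $\gm_n(-t_n)\to e$, $\gm_n(0)=x$ and $U_n(0)\to a\in\R$. Then $v_e(x)\le a$. If $a=u_+(x)$, then $x=e$.
\end{Prop}

\begin{Prop}[\bf Reversible case]\label{P3}
Assume (R1) and (R2). Every ray converges, as $s\to-\infty$, to an equilibrium. All bounded solutions converge if and only if every equilibrium $e$ satisfies:
\begin{itemize}
\item[$(*)_e$] $v_e(\gm(0))\le U(0)$ for each ray $(\gm,U)$ with $\gm(-\infty)=e$.
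\end{itemize}
Condition $(*)_e$ holds if $e$ is a local maximum of $g$.
\end{Prop}

The proof of Main Proposition \ref{P3} adapts the Lyapunov function of Haraux and Jendoubi \cite{HJ} for damped gradient systems.

Section 2 collects the preliminaries and proves Main Proposition \ref{P1}. Sections 3, 4 and 5 prove Main Results \ref{R1}, \ref{R2} and \ref{R3} respectively.

\section{Preliminaries}
\subsection{Settings}
The Lagrangian $L(x,u,\dot x)=\max_p\{p\cdot\dot x-H(x,u,p)\}$ is strictly convex and superlinear in $\dot x$, and $0<L_u\le C_0$. The contact Hamiltonian system is
\begin{equation}\label{ch}\tag{CH}
\dot x=H_p,\qquad\dot u=p\cdot H_p-H,\qquad\dot p=-H_x-H_up .
\end{equation}
Along its orbits, $\dot H=-H_uH=L_uH$. The \emph{lift} of a trajectory is $z=(\gm,U,p)$ with $p=L_{\dot x}(\gm,U,\dot\gm)$. A trajectory is a \emph{characteristic} if its lift solves \eqref{ch}. The positive constants $c$, $C$ may change from line to line.

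\subsection{Notions and notations}
We use the following facts from \cite{WWY,WWY1,WWY2,CCWY}.
\begin{itemize}
\item[(F1)] $h_{y,a}(x,t)$ is the minimum of $U(t)$ over trajectories on $[0,t]$ with $\gm(0)=y$, $U(0)=a$, $\gm(t)=x$. Minimizers are characteristics. The function $h$ is increasing in $a$ and locally Lipschitz on $M\times\R\times M\times(0,+\infty)$.
\item[(F2)] $T_t\varphi(x)=\min_yh_{y,\varphi(y)}(x,t)$, and $T_sh_{y,a}(\cdot,t)=h_{y,a}(\cdot,t+s)$. The $T_t$ form a semigroup of continuous operators, whose set of common fixed points is $\VS$.
\item[(F3)] Call a Lipschitz function $\psi$ \emph{dominated} if $\frac d{ds}\psi(\gm)\le L(\gm,\psi(\gm),\dot\gm)$ a.e.\ along every Lipschitz curve. Almost everywhere subsolutions of \eqref{hjd} are dominated, among them $u_+$ and the elements of $\VS$. A calibrated curve on $[0,+\infty)$ starts from every point.
\end{itemize}
If $\psi$ is dominated, every trajectory satisfies
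\begin{equation}\label{exc}
\frac d{ds}\big(U-\psi(\gm)\big)\ge L(\gm,U,\dot\gm)-L(\gm,\psi(\gm),\dot\gm).
\end{equation}
By Gronwall's inequality, once $U-\psi(\gm)$ is non-negative it remains so and is non-decreasing.

Taking $\psi=u_+$ shows that calibrated curves are minimizers, hence characteristics. Concatenations of calibrated curves are calibrated. So each calibrated curve extends to $+\infty$, and exactly one starts from each point of $\N$. The lift of an equilibrium $e$ is a rest point $z_e=(e,u_+(e),p_e)$ of \eqref{ch}.

\subsection{Some useful lemmas}

\begin{lemma}\label{cpt}
Given $K>0$, there are a compact set $\mathcal K$ and $\kappa>0$ with the following property. Every upper characteristic with $f\le K$, on an interval of length at least $1$, has its lift in $\mathcal K$, and
\[
L_u(\gm,u,\dot\gm)\ge\kappa\ \text{ for }u_+(\gm)\le u\le U,\qquad f(s)\le e^{-\kappa(t-s)}f(t)\ \text{ for }s\le t .
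\]
\end{lemma}
\begin{proof}
The function $U$ is bounded, hence so is $\int L$ over each unit interval. By superlinearity, $\dot\gm$ is bounded at some time in this interval, and then so are $p$ and $H$. Since $|\dot H|\le C_0|H|$, the bound on $H$ extends to the whole interval, and (H2) bounds $p$. Compactness now gives $\kappa$, and \eqref{exc} gives $\dot f\ge\kappa f$.
\end{proof}

Consequently, upper characteristics with bounded excess form a compact family for local uniform convergence of their lifts. Those defined up to $+\infty$ are calibrated. The set $\N$ is non-empty and compact, and calibrated curves approach it uniformly as $t\to+\infty$.

We note two more consequences of exponential growth. First, $H=0$ along calibrated curves, because $H$ stays bounded and $\dot H=L_uH$. Second, every dominated $\psi$ satisfies $\psi\ge u_+$. Otherwise, by \eqref{exc}, $u_+-\psi$ would be unbounded along a calibrated curve.

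\begin{lemma}\label{bdd}
If $\varphi\in\B$, then $T_t\varphi\in\B$ and
\[
\I_{T_t\varphi}=\{\sigma(t):\ \sigma\text{ calibrated},\ \sigma(0)\in\I_\varphi\}.
\]
There is $K$ such that, for all $\varphi\in\B$, $y\in M$ and $t\ge3$, the functions $T_t\varphi$ and $P_t(y,\cdot)$ are $K$-Lipschitz and lie between $u_+$ and $u_++K$.
\end{lemma}
\begin{proof}
The first statement holds because the excess of a minimizer is non-negative and non-decreasing, and a trajectory with zero excess is calibrated. In the same way $P_t(y,\cdot)\in\B$. For $\psi\in\B$ we have $u_+\le T_1\psi\le\max P_1$. Applying $T_1$ once more and using the Lipschitz continuity of $h$ gives the rest.
\end{proof}

So pointwise convergence of $T_t\varphi$ is uniform, and the limit belongs to $\VS$. By the two lemmas there are $K,\kappa$, independent of $\varphi\in\B$, such that each minimizer of $T_t\varphi(x)$, $t\ge3$, satisfies
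\begin{equation}\label{loc}
\varphi(\gm(0))-u_+(\gm(0))\le Ke^{-\kappa t}.
\end{equation}
If $e$ is an equilibrium, a curve may wait at $e$, so $P_t(e,\cdot)$ is indeed non-increasing in $t$. By (F2),
\begin{equation}\label{max}
v\le v_e\qquad\text{whenever }v\in\VS\text{ and }e\in\I_v .
\end{equation}

\begin{lemma}\label{lim}
Let $\varphi\in\B$.
\begin{itemize}
\item[(1)] If a calibrated curve starting in $\I_\varphi$ converges to $e$, then $e$ is an equilibrium and $\limsup_tT_t\varphi\le v_e$.
\item[(2)] Let $t_n\to+\infty$, and let $z_n$ be the lifts of minimizers of $T_{t_n}\varphi(x)$. A subsequence converges locally uniformly to the lift of a calibrated curve starting in $\I_\varphi$. If this curve converges to $e$, then along the subsequence there are $s_n\ge0$ with $t_n-s_n\to+\infty$ and $z_n(s_n)\to z_e$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The time shifts of the curve $\sigma$ converge to the constant curve, which is therefore calibrated. In $T_t\varphi(x)\le P_\tau(\sigma(t-\tau),x)$, let first $t$ and then $\tau$ tend to infinity.

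(2) This follows from Lemma \ref{cpt}, \eqref{loc} and a diagonal argument.
\end{proof}

\begin{lemma}\label{quad}
Work in a chart around an equilibrium $e$. For $y$ near $e$ and $k$ small,
\[
u_+(y+k)\ge u_+(y)+p\cdot k-C|k|^2,\qquad v_e(e+k)\le u_+(e)+p_e\cdot k+C|k|^2,
\]
where $p$ is the initial momentum of any calibrated curve starting at $y$. In particular $0\le v_e-u_+\le C\,d(\cdot,e)^2$.
\end{lemma}
\begin{proof}
Let $\sigma$ be such a curve, and fix a short time $\tau$ during which it stays in the chart. Along $\sigma(s)+(1-s/\tau)k$, solve the equation for $U$ backward from $U(\tau)=u_+(\sigma(\tau))$. By \eqref{exc}, $U(0)\le u_+(y+k)$. As a function of $k$, $U(0)$ has uniformly bounded second derivatives. At $k=0$ it equals $u_+(y)$, and its differential is $p$ by the first variation formula. This proves the first inequality. For the second, vary the final point of the constant curve and use $v_e\le P_\tau(e,\cdot)$.
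\end{proof}

\begin{proof}[Proof of Main Proposition \ref{P1}]
Suppose that $D:=v_e(\gm)-U$ is positive at $s=0$. By \eqref{exc} it is positive for all $s\le0$. Lemma \ref{quad} gives $D\le(v_e-u_+)(\gm)=o(e^{-\rho})$, and $\rho(s)\ge\kappa|s|$, so $D$ is integrable. By \eqref{exc} and Taylor's formula,
\[
\dot D\le\big(L_u(\gm,U,\dot\gm)+CD\big)D .
\]
Hence $D(0)\le Ce^{\rho(s)}D(s)\to0$ as $s\to-\infty$, a contradiction.
\end{proof}

\section{Proof of Main Result \ref{R1}}

\subsection{Optimal bounds}
Let $\varphi\in\B_I$. The upper bound follows from $T_t\varphi\le\min_{y\in I}P_t(y,\cdot)$. If $y_t$ is the starting point of a minimizer of $T_t\varphi(x)$, then $T_t\varphi(x)\ge P_t(y_t,x)$, and $d(y_t,I)\to0$ by \eqref{loc}. This gives the lower bound.

For $x\in M$ and an integer $k\ge3$, consider the open subsets of $\B_I$
\begin{align*}
G^+_{x,k}&:=\{\varphi:\ T_t\varphi(x)>\hat P_I(x)-1/k\ \text{ for some }t>k\},\\
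G^-_{x,k}&:=\{\varphi:\ T_t\varphi(x)<\check P_I(x)+1/k\ \text{ for some }t>k\}.
\end{align*}
We show that they are dense. Fix $\varphi\in\B_I$ and $\eps>0$.

\medskip
\noindent{\bf Step 1}: $G^+_{x,k}$. Choose $t>k$ with $Ke^{-\kappa t}<\eps$ and $\min_IP_t(\cdot,x)>\hat P_I(x)-1/k$. Then choose $r>0$ such that $P_t(y,x)>\hat P_I(x)-1/k$ whenever $d(y,I)\le r$. The function
\[
\psi:=\varphi+\eps\min\{1,d(\cdot,I)/r\}
\]
lies in $\B_I$, within $\eps$ of $\varphi$. By \eqref{loc}, a minimizer of $T_t\psi(x)$ starts within distance $r$ of $I$. Thus $\psi\in G^+_{x,k}$.

\medskip
\noindent{\bf Step 2}: $G^-_{x,k}$. Choose $t>k$ and $y$ with $\varphi(y)-u_+(y)<\eps$ and $P_t(y,x)<\check P_I(x)+1/k$. For $0<\eta<1$ put
\[
\psi_\eta:=u_++\max\{\varphi-u_+-\eps,\ \eta(\varphi-u_+)\}.
\]
Then $\psi_\eta\in\B_I$ and $\varphi-\eps\le\psi_\eta\le\varphi$. As $\eta\to0$,
\[
T_t\psi_\eta(x)\le h_{y,\psi_\eta(y)}(x,t)\longrightarrow P_t(y,x).
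\]
Thus $\psi_\eta\in G^-_{x,k}$ for small $\eta$.

\medskip
Intersect these sets over all $k$ and over a countable dense set of points $x$. On the resulting residual set, both bounds are attained at these points. All four functions in Item (1) are Lipschitz by Lemma \ref{bdd}, so the bounds are attained everywhere.

\subsection{The criterion}
If all bounded solutions converge, Item (1) with $I=\{y\}$ gives \eqref{crit}. Conversely, compactness of $I$ gives $\check P_I=\min_{y\in I}\check P_y$, and clearly $\hat P_I\le\hat P_y$ for $y\in I$. So \eqref{crit} implies $\check P_I=\hat P_I$ for every $I$. By Item (1), $T_t\varphi\to\min_{y\in\I_\varphi}\check P_y$. In particular $v=\min_{y\in\I_v}\check P_y$ for $v\in\VS$, so $\I_v\subset\I_{v'}$ implies $v'\le v$. The reverse implication follows from $u_+\le v'$. This proves Item (2).

\begin{corollary}\label{stab}
Let $v\in\VS$ and $I=\I_v$. If $\check P_I=\hat P_I$, then $I$ is stable.
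\end{corollary}
\begin{proof}
By Item (1), $v=\check P_I$. If $I$ is not stable, there are calibrated curves $\sigma_n$ with $d(\sigma_n(0),I)\to0$ and $\sigma_n(t_n)\to x\notin I$. If $t_n$ has a bounded subsequence, a limit curve leaves $I$, contrary to Lemma \ref{bdd}. If $t_n\to+\infty$, then $P_{t_n}(\sigma_n(0),\sigma_n(t_n))=u_+(\sigma_n(t_n))$ and Lemma \ref{bdd} give $v(x)=\check P_I(x)=u_+(x)$. This again contradicts $x\notin I$.
\end{proof}

\subsection{Comparison}
Let $\psi\preceq\varphi$ and let $\eps>0$ be small. By \eqref{loc}, for all large $t$ and all $x$, a minimizer $(\gm,U)$ of $T_t\varphi(x)$ satisfies $\psi(\gm(0))\le U(0)+\eps f(0)$. Let $(\gm,U+D)$ be the trajectory over the same curve with $D(0)=\eps f(0)$. Then
\[
T_t\psi(x)\le T_t\varphi(x)+D(t).
\]
If $f(0)=0$, then $D\equiv0$. Otherwise $f$ and $D$ are positive. Put $\ell:=L_u(\gm,U,\dot\gm)$. As long as $D\le f$, Taylor's formula and \eqref{exc} give
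\[
\dot D\le(\ell+Cf)D,\qquad\dot f\ge(\ell-Cf)f,\qquad\text{hence}\qquad\frac d{ds}\log\frac Df\le2Cf .
\]
Since $\int_0^tf\le K/\kappa$, we obtain $D\le C_1\eps f$ with $C_1:=e^{2CK/\kappa}$. If $C_1\eps<1$, this estimate persists on $[0,t]$. Therefore $T_t\psi\le T_t\varphi+C_1K\eps$ for all large $t$. Item (3) follows.

\section{Proof of Main Result \ref{R2}}

\subsection{Proof of Main Proposition \ref{P2}}

\begin{lemma}\label{smooth}
Near a stable point $e$, the function $u_+$ is a $C^2$ solution of \eqref{hjd}, and the calibrated curves are the integral curves of $X:=H_p(x,u_+,Du_+)$. No eigenvalue of $DX(e)$ has positive real part.
\end{lemma}
\begin{proof}
Take a chart and subtract an affine function from the unknown, so that $z_e=0$. Then $H$, $H_x$ and $H_p$ vanish at $0$. Put $\lambda_e:=-H_u(0)>0$. The linearization of \eqref{ch} at $0$ is block triangular. The $u$-block is $\lambda_e$, and the $(x,p)$-block is
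\[
\begin{pmatrix}H_{px}&H_{pp}\\-H_{xx}&\lambda_e-H_{xp}\end{pmatrix},
\]
which is $\lambda_e/2$ times the identity plus a Hamiltonian matrix. The spectrum of this block is invariant under $\mu\mapsto\lambda_e-\mu$. Hence the spectral subspace $E^{cs}$ associated with $\operatorname{Re}\mu\le0$ has dimension at most $\dim M$.

By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, there is a $C^1$ manifold $W$, tangent to $E^{cs}$ at $0$, containing every point whose forward orbit stays close enough to $0$. By stability and Lemma \ref{cpt}, the lift of a calibrated curve starting near $e$ stays near $0$. So its initial point $(y,u_+(y),p)$ lies in $W$.

Lemma \ref{quad} gives $|u_+(y)|\le C|y|^2$. Taking $k$ of length $|y|$ in the direction of $p$ in that lemma, we also get $|p|\le C|y|$. Now take $y=\eps\xi$, divide the point $(y,u_+(y),p)$ by $\eps$, and let $\eps\to0$ along a subsequence. This produces a vector of $E^{cs}$ that projects to the arbitrary vector $\xi$. So $E^{cs}$ projects isomorphically onto $T_eM$.

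Thus, near $0$, $W$ is the graph of a $C^1$ map, which must be $y\mapsto(u_+(y),p(y))$. By Lemma \ref{quad}, $p=Du_+$. Since $H=0$ along calibrated curves, $u_+$ solves \eqref{hjd} near $e$, and calibrated curves solve $\dot x=X(x)$. Finally, $e$ is a Lyapunov stable zero of the $C^1$ field $X$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Main Proposition \ref{P2}]
Let $\kappa$ be given by Lemma \ref{cpt}. By Lemma \ref{smooth}, there are a Euclidean norm in the chart and a closed ball $B$ around $e$ on which
\begin{equation}\label{slow}
\langle X(y)-X(y'),y-y'\rangle\le\tfrac\kappa4|y-y'|^2 .
\end{equation}
For an upper characteristic in $B$ put $q:=|\dot\gm-X(\gm)|$. Strict convexity gives $L(\gm,u_+,\dot\gm)-Du_+\cdot\dot\gm\ge cq^2$, so
\begin{equation}\label{ctrl}
\dot f\ge cq^2+L(\gm,U,\dot\gm)-L(\gm,u_+(\gm),\dot\gm)\ge cq^2+\kappa f .
\end{equation}

\noindent{\bf Step 1}: \emph{a limit ray tends to $e$.} Let $\sigma_n$ be the calibrated curve with $\sigma_n(-t_n)=\gm_n(-t_n)$. By stability, $\sigma_n\to e$ uniformly. Until $\gm_n$ leaves $B$, inequalities \eqref{slow} and \eqref{ctrl} and the Cauchy-Schwarz inequality give
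\[
|\gm_n(s)-\sigma_n(s)|\le\int_{-t_n}^se^{\kappa(s-\tau)/4}q_n\,d\tau\le C\Big(\int_{-t_n}^se^{\kappa(s-\tau)}q_n^2\,d\tau\Big)^{1/2}\le C\sqrt{f_n(s)} .
\]
Since $f_n(s)\le Ce^{\kappa s}$, there is $s_0$ such that $\gm_n$ stays in $B$ up to time $-s_0$ for all large $n$. A subsequence converges to a ray $(\gm,U)$ with $\gm(0)=x$, $U(0)=a$, and
\[
|\gm(s)-e|\le C\sqrt{f(s)}\le Ce^{\kappa s/2}\qquad(s\le-s_0).
\]
If $a=u_+(x)$, then $f\equiv0$. The ray is then constant near $-\infty$, hence constant, and $x=e$.

\medskip
\noindent{\bf Step 2}: \emph{the ray is fast.} By \eqref{ctrl}, $\dot f\ge cq^2+(L_u(\gm,U,\dot\gm)-Cf)f$ for $s\le-s_0$. Since $f$ is integrable, this yields $\int_{-\infty}^{-s_0}e^\rho q^2<\infty$. Apply \eqref{slow} with $y'=e$. The initial term vanishes at $-\infty$ by Step 1, so
\[
|\gm(s)-e|\le\int_{-\infty}^se^{\kappa(s-\tau)/4}q\,d\tau .
\]
As $\rho(\tau)\ge\rho(s)+\kappa(s-\tau)$ for $\tau\le s$, the Cauchy-Schwarz inequality gives
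\[
e^{\rho(s)}|\gm(s)-e|^2\le C\int_{-\infty}^se^{\rho}q^2\,d\tau\longrightarrow0\qquad(s\to-\infty).
\]
Main Proposition \ref{P1} now gives $v_e(x)\le a$.
\end{proof}

Applied to minimizers of $P_t(e,x)$, the last assertion of Main Proposition \ref{P2} shows that $\I_{v_e}=\{e\}$ for stable $e$.

\subsection{End of the proof}

\noindent{\bf (a) implies (b) and Item (2).} Since $\N$ is compact, calibrated curves starting close enough to $\N$ have uniformly small diameter. All calibrated curves approach $\N$ uniformly. Hence they converge to points of $\N$, uniformly with respect to the curve.

Let $\varphi\in\B$, and let $I$ be the set of limits of the calibrated curves starting in $\I_\varphi$. These curves form a compact family, so $I$ is compact. By Lemma \ref{bdd}, $\I_{T_t\varphi}\to I$.

Fix $x$. Lemma \ref{lim}(1) gives $\limsup_tT_t\varphi(x)\le v_e(x)$ for all $e\in I$. Lemma \ref{lim}(2) and Main Proposition \ref{P2} give $\liminf_tT_t\varphi(x)\ge v_e(x)$ for some $e\in I$. Thus $T_t\varphi\to v:=\min_{e\in I}v_e$, the minimum being attained at every point, and $\I_v=\bigcup_{e\in I}\I_{v_e}=I$. This proves (b).

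If $\I_\varphi\subset\N$, then $I=\I_\varphi$, so every non-empty compact subset of $\N$ occurs. Distinct subsets give distinct solutions, and every element of $\VS$ is its own limit. This proves Item (2).

\medskip
\noindent{\bf (b) implies (a).} Let $\sigma$ be the unique calibrated curve starting at $y\in\N$, and take $\varphi=u_++d(\cdot,y)$. Then $\I_{T_t\varphi}=\{\sigma(t)\}$. By (b), $\sigma$ converges to a point $e$, and $\{e\}=\I_v$ for some $v\in\VS$. By Main Result \ref{R1} and Corollary \ref{stab}, $e$ is stable.

Now let $\sigma$ be any calibrated curve on $\R$. Its $\alpha$-limit set is a compact union of calibrated curves defined on $\R$, so it contains a stable point $e$. Since $\sigma(s_n)\to e$ for some $s_n\to-\infty$, stability forces $\sigma\equiv e$.

\medskip
\noindent{\bf The totally disconnected case.} Each $e\in\N$ has arbitrarily small neighborhoods $O$ with $\partial O\cap\N=\emptyset$. Suppose that calibrated curves starting at points $y_n\to e$ reach $\partial O$ at times $t_n$. If $t_n$ is unbounded, a limit of time shifts is a calibrated curve on $\R$ that meets $\partial O$. If $t_n$ is bounded, a limit curve joins $e$ to $\partial O$, and concatenating it with the past of $e$ gives such a curve again. Both cases contradict $\partial O\cap\N=\emptyset$, so $e$ is stable.

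\section{Proof of Main Result \ref{R3}}

In this section we assume (R1) and (R2). The function $L(x,u,\cdot)$ attains its minimum at $0$, and $L(x,u,0)=-H(x,u,0)$ has the sign of $u-g(x)$. Domination along constant curves therefore gives $u_+\ge g$, with equality exactly at the equilibria. The rest points of \eqref{ch} are the points $(e,g(e),0)$ with $Dg(e)=0$.

\subsection{Proof of Main Proposition \ref{P3}}

\noindent{\bf Step 1}: \emph{a length estimate.} We consider orbits of \eqref{ch} in a fixed compact set. Define $E(x,p)$ by $H(x,E(x,p),p)=0$. Then $E(x,0)=g(x)$, $E_p(x,0)=0$ and $|u-E|\le|H|/\delta$.

The derivative of $E$ along \eqref{ch} is $E_x\cdot H_p-E_p\cdot(H_x+H_up)$. It equals $p\cdot H_p$ on $\{u=E\}$, by implicit differentiation, and also on $\{p=0\}$. Hence
\begin{equation}\label{energy}
\dot E=p\cdot H_p+O(|p|\,|H|),\qquad p\cdot H_p\ge c|p|^2 .
\end{equation}
Put $N:=|p|+|Dg|+|H|$. This function vanishes exactly at the rest points. In charts, $\dot p=H_u(x,g(x),0)\,Dg+O(|p|+|H|)$ and $\dot x=O(|p|)$. Therefore
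\[
\frac d{ds}\langle p,\nabla g\rangle\le-\delta|Dg|^2+C(|p|+|H|)N,\qquad\frac d{ds}H^2\ge2\delta H^2 .
\]
Taking $\eps$ small and then $A$ large, the function $F:=E-\eps\langle p,\nabla g\rangle+AH^2$ satisfies
\[
\dot F\ge cN^2,\qquad|F-g|\le CN^2 .
\]
By (R2), $\dist(F,\mathcal C)^\theta\le CN$. Let $\Theta(r):=C'\int_0^r\dist(r',\mathcal C)^{-\theta}dr'$, a continuous increasing function. On a non-constant orbit $F$ is strictly increasing, so it meets $\mathcal C$ at finitely many times. At all other times $\frac d{ds}\Theta(F)\ge|\dot\gm|$, provided $C'$ is large. Thus
\begin{equation}\label{len}
d(\gm(s),\gm(s'))\le\Theta(F(z(s')))-\Theta(F(z(s)))\qquad(s\le s').
\end{equation}

Along a half-orbit in the compact set, $\gm$ therefore converges. Also $N\to0$, because $N$ is Lipschitz in time and square integrable. So the orbit converges to a rest point $(e,g(e),0)$, and $F\to g(e)$. For a ray as $s\to-\infty$, and for a calibrated curve as $s\to+\infty$, the excess tends to zero. Hence $e$ is an equilibrium in these cases.

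\medskip
\noindent{\bf Step 2}: \emph{$(*)_e$ holds at a local maximum.} Let $(\gm,U)$ be a ray with $\gm(-\infty)=e$, and put $\lambda_e:=-H_u(z_e)$. Expanding $H(x,E,p)=0$ near $z_e$ gives
\[
E-g=(1+o(1))\,\frac{p\cdot H_p}{2\lambda_e}.
\]
Put $Q:=E-g(e)+A'H^2$ with $A'$ large. Near $-\infty$ we have $g(\gm)\le g(e)$, so \eqref{energy} and $\dot H=-H_uH$ give
\[
\dot Q\ge\tfrac78\,p\cdot H_p+\tfrac32\lambda_eA'H^2\ge\tfrac32\lambda_eQ .
\]
Since $Q(-\infty)=0$, we deduce that $0\le Q(s)\le Ce^{3\lambda_es/2}$ and $\int_{-\infty}^s|\dot\gm|^2\le CQ(s)$. Summing over unit intervals gives $d(\gm(s),e)\le Ce^{3\lambda_es/4}$. As $\rho(s)=(\lambda_e+o(1))|s|$, Main Proposition \ref{P1} applies.

\medskip
\noindent{\bf Step 3}: \emph{necessity.} A ray with $\gm(-\infty)=e$ satisfies $P_{|s|}(\gm(s),\gm(0))\le U(0)$ for all $s<0$. Hence $\check P_e(\gm(0))\le U(0)$. If all bounded solutions converge, then $\check P_e=\hat P_e=v_e$, and $(*)_e$ follows.

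\medskip
\noindent{\bf Step 4}: \emph{sufficiency.} Let $\varphi\in\B$. Let $v$ be the infimum of the functions $v_e$ over the limits $e$ of the calibrated curves starting in $\I_\varphi$. By (F1) and (F2), $T_t$ commutes with this infimum, so $v\in\VS$. Lemma \ref{lim}(1) gives $\limsup_tT_t\varphi\le v$.

Fix $x$ and $t_n\to+\infty$ with $T_{t_n}\varphi(x)\to a:=\liminf_tT_t\varphi(x)$. Let $z_n$ be the lifts of minimizers. We must show that $v(x)\le a$.

Call an equilibrium $e\in\I_v$ \emph{visited} if, along some subsequence, there are $s_n\ge0$ with $t_n-s_n\to+\infty$ and $z_n(s_n)\to z_e$. Visited points exist by Lemma \ref{lim}(2). Since $\mathcal C$ is finite, we can choose one with $b:=g(e)$ maximal, and pass to the corresponding subsequence.

Choose $\eta>0$ with $\mathcal C\cap(b,b+\eta]=\emptyset$. Let $r_n$ be the last time in $[s_n,t_n]$ at which $F(z_n)\le b+\eta$. As $z_e$ is a rest point, $r_n-s_n\to+\infty$. Along a further subsequence, $t_n-r_n\to T\in[0,+\infty]$, and $z_n(r_n+\cdot)$ converges to the lift $z$ of an upper characteristic $(\gm,U)$, defined from $-\infty$ up to time $T$.

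For $s\le0$ we have $b\le F(z(s))\le b+\eta$. By Step 1, $F(z(s))\to b$ as $s\to-\infty$. Applying \eqref{len} to $z_n$ on $[s_n,r_n+s]$ and passing to the limit gives
\[
d(\gm(s),e)\le\Theta(F(z(s)))-\Theta(b)\longrightarrow0\qquad(s\to-\infty).
\]
By \eqref{max} and $(*)_e$, applied to the time shifts of $(\gm,U)$,
\[
v(\gm(s))\le v_e(\gm(s))\le U(s)\quad\text{for all }s .
\]
If $T<+\infty$, then $\gm(T)=x$ and $U(T)=a$, so $v(x)\le a$.

If $T=+\infty$, then $\gm$ is calibrated and lies in $\I_v$, and $F(z(0))=b+\eta$. So $\gm$ converges to an equilibrium $e'\in\I_v$ with $g(e')\ge b+\eta$. A diagonal argument shows that $e'$ is visited, contrary to the maximality of $b$. This proves Main Proposition \ref{P3}.

\subsection{The threshold}

\begin{lemma}\label{osc}
Let $e$ be an equilibrium that is not a local maximum of $g$. If $\I_{v_e}=\{e\}$, then $\check P_e\ne\hat P_e$.
\end{lemma}
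\begin{proof}
By Corollary \ref{stab}, it suffices to show that $e$ is not stable. There are points $y$ arbitrarily close to $e$ with $g(y)>g(e)$. Along a calibrated curve starting at $y$ we have $\frac d{ds}u_+=p\cdot H_p\ge0$. Its limit $e'$ therefore satisfies
\[
g(e')=u_+(e')\ge u_+(y)\ge g(y)>g(e).
\]
Since $\mathcal C$ is finite, $e'$ lies outside a fixed neighborhood of $e$.
\end{proof}

We now turn to \eqref{hjl}, whose Lagrangian is $L(x,\lambda u,\dot x)$ and whose potential is $g/\lambda$. Its equilibria are the points where $\lambda u_+^\lambda=g$.

\medskip
\noindent{\bf Item (1).} If $\lambda<\lambda_*$, each equilibrium $e$ has $\Lambda(e)\le\lambda<\lambda_*$, so it is a local maximum of $g$. Main Proposition \ref{P3} gives convergence.

\medskip
\noindent{\bf Item (2).} If $\lambda>\lambda_*$, there are $\mu<\lambda$ and a critical point $e$, not a local maximum, with $\mu u_+^\mu(e)=g(e)$. Put $\vartheta:=\mu/\lambda$ and $\psi:=\vartheta u_+^\mu$. Apply the domination of $u_+^\mu$ to a curve slowed down by the factor $\vartheta$. By convexity,
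\[
\frac d{ds}\psi(\gm)\le L(\gm,\lambda\psi,\vartheta\dot\gm)\le L(\gm,\lambda\psi,\dot\gm)-(1-\vartheta)\big[L(\gm,\lambda\psi,\dot\gm)-L(\gm,\lambda\psi,0)\big].
\]
The bracket is non-negative, and it is at least $c|\dot\gm|^2$ for bounded velocities. So $\psi$ is dominated for \eqref{hjl}. Hence $g/\lambda\le u_+^\lambda\le\psi$, with equalities at $e$, and $e$ is an equilibrium.

Along a minimizer of $P_t(e,x)$, $t\ge3$, the function $Y:=U-\psi(\gm)$ satisfies $Y(0)=0$ and $\dot Y\ge\kappa Y+c|\dot\gm|^2$. Therefore
\[
P_t(e,x)-u_+^\lambda(x)\ge Y(t)\ge c\int_0^te^{\kappa(t-s)}|\dot\gm|^2ds\ge c\kappa\,d(e,x)^2 .
\]
Thus $\I_{v_e}=\{e\}$. Lemma \ref{osc} and Main Result \ref{R1}(1) give Item (2).

\medskip
\noindent{\bf Positivity of $\lambda_*$.} The constant $\max g/\lambda$ is a subsolution, so $g\le\lambda u_+^\lambda\le\max g$. Domination along unit speed geodesics then bounds the Lipschitz constant of $u_+^\lambda$ independently of $\lambda$. Hence $\lambda u_+^\lambda\ge\max g-C\lambda$. Since $\mathcal C$ is finite, for small $\lambda$ every equilibrium is a global maximum of $g$. So $\lambda_*>0$.

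\medskip
\noindent{\bf Finiteness of $\lambda_*$.} If $g$ is not constant, a boundary point $e$ of its set of minimum points is critical and is not a local maximum. Take a smooth function $\chi$ comparable to $d(\cdot,e)^2$. Since $|D(g+\chi)|^2\le C\chi$, for large $\lambda$ we have
\[
H\big(x,g+\chi,\lambda^{-1}D(g+\chi)\big)\le-\delta\chi+C\lambda^{-2}\chi\le0 .
\]
So $(g+\chi)/\lambda$ is dominated, and $\lambda u_+^\lambda(e)=g(e)$. Thus $\lambda_*\le\Lambda(e)<+\infty$.

\subsection{The critical value}
The next two examples prove Item (3).

\begin{example}\label{ex1}\rm
On $\R/2\pi\mathbb Z$ let $H=\frac12p^2+p\sin x-\lambda u$, so that $L=\frac12(\dot x-\sin x)^2+\lambda u$. The stationary solutions of Hamiltonians of this form were studied in \cite{NW}. For every $\lambda>0$ we have $u_+=0$, and the calibrated curves are the solutions of $\dot x=\sin x$.

Let $\lambda=3$. A curve with $\gm(0)=0$ satisfies $|\gm(t)|\le\int_0^te^{t-s}|\dot\gm-\sin\gm|\,ds$. By the Cauchy-Schwarz inequality, $d(x,0)^2\le2P_t(0,x)$. Hence $\I_{v_0}=\{0\}$. Since $0$ is not stable, Corollary \ref{stab} shows that \eqref{crit} fails.

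Let $\lambda=\frac32$. The non-constant calibrated curves satisfy $d(\gm(s),0)\le Ce^s$, while $\rho(s)=\frac32|s|$. By Main Proposition \ref{P1} and continuity, $v_0=u_+$, so $(*)_0$ holds. Replacing $w$ by $w-\cos x$ turns the equation into that of Example \ref{mech}, with the Morse potential
\[
V=-\tfrac12\sin^2x-\tfrac32\cos x .
\]
The equilibria are its minimum point $0$ and its maximum point $\pi$. By Main Proposition \ref{P3}, all bounded solutions converge.

Now keep this $V$ fixed and vary $\lambda$. We have $\lambda_*\le\Lambda(0)\le\frac32$, and Item (2) gives $\lambda_*\ge\frac32$. So for this potential convergence holds at $\lambda=\lambda_*$.
\end{example}

\begin{example}\rm
In Example \ref{mech} take $V=\cos x$ on the circle and $\lambda=\lambda_*=2$. Put $r:=d(x,\pi)$ and $\psi:=\frac12(r^2-1)$. Almost everywhere,
\[
\tfrac12|D\psi|^2+V-2\psi=1-\cos r-\tfrac12r^2,
\]
which is negative for $r>0$. So $\psi$ is dominated. Since $2\psi(\pi)=V(\pi)$, the point $\pi$ is an equilibrium.

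Let $x\ne\pi$ and $t\ge3$. Along a minimizer of $P_t(\pi,x)$, the function $U-\psi(\gm)$ starts at zero and is non-decreasing. The speed is bounded, so this function gains an amount independent of $t$ while $\gm$ is near $x$. Hence $v_\pi(x)>\psi(x)\ge u_+(x)$. By Lemma \ref{osc}, convergence fails at $\lambda=\lambda_*$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Be} P. Bernard, Connecting orbits of time dependent Lagrangian systems, Ann. Inst. Fourier 52 (2002), 1533--1568.
\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang and J. Yan, Herglotz' generalized variational principle and contact type Hamilton-Jacobi equations, in: Trends in Control Theory and Partial Differential Equations, Springer INdAM Series 32, 2019.
\bibitem{DW} A. Davini and L. Wang, On the vanishing discount problem from the negative direction, arXiv:2007.12458.
\bibitem{F} A. Fathi, Sur la convergence du semi-groupe de Lax-Oleinik, C. R. Acad. Sci. Paris S\'er. I 327 (1998), 267--270.
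\bibitem{FM} A. Fathi and J. Mather, Failure of convergence of the Lax-Oleinik semi-group in the time-periodic case, Bull. Soc. Math. France 128 (2000), 473--483.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, Convergence of solutions of second-order gradient-like systems with analytic nonlinearities, J. Differential Equations 144 (1998), 313--320.
\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, IHES notes, 1965.
\bibitem{NW} P. Ni and L. Wang, Aubry-Mather theory for contact Hamiltonian systems III, arXiv:2312.03412.
\bibitem{NY} P. Ni and J. Yan, A PDE formulation of Lyapunov stability for contact-type Hamilton-Jacobi equations, arXiv:2604.24329.
\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, Lyapunov stability and uniqueness problems for Hamilton-Jacobi equations without monotonicity, arXiv:2501.08556.
\bibitem{Sh} M. Shub, Global Stability of Dynamical Systems, Springer, 1987.
\bibitem{SWY} X. Su, L. Wang and J. Yan, Weak KAM theory for Hamilton-Jacobi equations depending on unknown functions, Discrete Contin. Dyn. Syst. 36 (2016), 6487--6522.
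\bibitem{WWY} K. Wang, L. Wang and J. Yan, Implicit variational principle for contact Hamiltonian systems, Nonlinearity 30 (2017), 492--515.
\bibitem{WWY1} K. Wang, L. Wang and J. Yan, Variational principle for contact Hamiltonian systems and its applications, J. Math. Pures Appl. 123 (2019), 167--200.
\bibitem{WWY2} K. Wang, L. Wang and J. Yan, Aubry-Mather theory for contact Hamiltonian systems, Comm. Math. Phys. 366 (2019), 981--1023.
\bibitem{WWY3} K. Wang, L. Wang and J. Yan, Weak KAM solutions of Hamilton-Jacobi equations with decreasing dependence on unknown functions, arXiv:1805.04738.
\bibitem{WYZ1} K. Wang, J. Yan and K. Zhao, Time-periodic solutions of contact Hamilton-Jacobi equations on the circle, arXiv:2112.14896.
\bibitem{WYZ2} K. Wang, J. Yan and K. Zhao, Time periodic and almost periodic viscosity solutions of contact Hamilton-Jacobi equations on $\mathbb T^n$, arXiv:2310.13903.
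\bibitem{WYZ3} K. Wang, J. Yan and K. Zhao, Chaos in contact Hamilton-Jacobi equations, arXiv:2612.49613.
\end{thebibliography}

\end{document}
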